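\documentclass[11pt,a4paper,reqno]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Id}{\mathrm I}
\newcommand{\bt}{\mathbf t}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
{\LARGE\bf From the block Toeplitz lattice to global solutions of the non-Abelian Ablowitz-Ladik hierarchy.}\\[15pt]
{Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Cafasso \cite{C} showed that matrix biorthogonal polynomials on the unit circle give semi-infinite solutions of the non-Abelian Ablowitz-Ladik hierarchy, as long as no block Toeplitz minor vanishes. We extend this theorem to a solution of the Cauchy problem on the whole lattice, for rectangular matrices and without assumptions of decay, symmetry or invertibility. For data of size $o(|n|^{1/(2d)})$ the solution is meromorphic on the whole space of the first $2d$ complex times, and its poles lie on the zeros of entire Fredholm determinants which generalize the Toeplitz minors. In the focusing reduction these determinants have no real zeros. In particular the focusing Ablowitz-Ladik equation is globally well posed in $\ell^\infty(\bZ)$, with at most exponential growth in time. For this equation both the growth condition in $n$ and the exponential bound are optimal.\\
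MSC classes: 37K10, 37K60, 42C05, 47B35.
\end{abstract}

\section{Introduction.}
The lattice of Ablowitz and Ladik \cite{AL} has a matrix version which goes back to \cite{GI}. Its unknowns are matrices $x_n$ of size $p\times q$ and $y_n$ of size $q\times p$. They are the coefficients of the spectral problem
\begin{equation}\label{spectral}
\psi_{n+1}=\cL_n\psi_n,\qquad \cL_n:=\begin{pmatrix} z\Id & x_{n+1}\\ zy_{n+1}&\Id\end{pmatrix},
\end{equation}
and the flows of the hierarchy, with times $t_k,s_k$ $(k\geq1)$, have the form
$$\partial\cL_n=\cM_{n+1}\cL_n-\cL_n\cM_n .$$
The best known reduction is the focusing discrete nonlinear Schr\"odinger equation. After the linear term $-2x_n$ is removed by a phase factor, it reads
\begin{equation}\label{NLS}
-i\partial_r x_n=(1+|x_n|^2)(x_{n+1}+x_{n-1}),\qquad n\in\bZ,\quad r\in\bR.
\end{equation}

The scalar hierarchy was related to polynomials on the unit circle in \cite{AVM} and \cite{Ne}, and the matrix one in \cite{C}. The main result of \cite{C} (Theorem 6.4 and Corollary 6.5) starts from a square matrix symbol $\gamma(z)$, multiplied by $\exp\sum(t_kz^k-s_kz^{-k})$. It says that the reflection coefficients satisfy zero-curvature equations, for some matrices $\cM_n$, at those times when all the block Toeplitz minors are nonzero. Ariznabarreta and Ma\~nas \cite{AM} rebuilt this theory in the ordering of \cite{CMV} and added further flows, which we do not consider here. They too work on the half-line, with square blocks and nonzero minors.

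For the Cauchy problem on the whole lattice the following results are the closest we know.
\begin{itemize}
\item Decaying matrix data are treated by inverse scattering \cite{APT}, and scalar finite-gap data by theta functions \cite{GHMT2}.
\item Bounded scalar data have local solutions, which are global in the defocusing case when $|x_n|\leq1$; see \cite{GHMT1} and \cite{HKMMP}. The second paper shows that other defocusing solutions blow up.
\item For (\ref{NLS}), conservation laws give global solutions for periodic or square summable data. Almost sure global existence for certain random data is proved in \cite{AKV}. Local existence and lower bounds for the lifespan on a nonzero background are given in \cite{HKMM}.
\end{itemize}
\emph{Can the factorization behind the block Toeplitz lattice produce the solution for arbitrary data on $\bZ$, and for all times?}

\medskip
We prove that it can, in the following sense.
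\begin{enumerate}
\item All the matrices $\cM_n$ are given by a closed polynomial formula (Theorem \ref{ZC}).
\item If $\|x_n\|+\|y_n\|=o(|n|^{1/(2d)})$, the solution is meromorphic in $(t_1,\dots,t_d,s_1,\dots,s_d)\in\bC^{2d}$. There are explicit entire functions $\tau_n$, with $\tau_n(0)=1$, such that $\tau_nx_n$ and $\tau_ny_n$ are entire (Theorem \ref{main}).
\item The solutions of \cite{C} are exactly the restrictions to $n\geq0$ of those with $x_0=y_0=\Id$ and $\det(\Id-x_ny_n)\neq0$ for $n\geq1$. For them $\tau_n$ is a normalized square of the block Toeplitz minor (Theorem \ref{Toeplitz}).
\item For focusing data, of any size $p\times q$ and for every flow, $\tau_n$ has no real zeros. The solution is therefore global, and bounded data grow at most exponentially (Theorems \ref{bounded} and \ref{unbounded}).
\item For (\ref{NLS}) our growth hypothesis is $(1+|x_n|)(1+|x_{n+1}|)=o(|n|)$, and $o$ cannot be replaced by $O$. Moreover some bounded datum has a solution with $\sup_n|x_n(r)|\geq e^r$ for all $r\geq1$ (Theorems \ref{sharp1} and \ref{sharp2}).
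\end{enumerate}
As far as we know, items 2, 4 and 5 are new even for $p=q=1$. For unbounded data we claim uniqueness only among solutions analytic in time, and we prove optimality only for $d=1$.

Several of our tools are classical. Factorizing the exponential of a Lax operator is the method of \cite{Sy} and \cite{UT}, and our determinants are of the type introduced in \cite{SW}. For the real Toda lattice, global solutions with sublinear data were recently obtained in \cite{KXZ} and \cite{Z}; the latter paper also finds the exact phase space and entire tau functions. These works rest on positive spectral measures, which are not available here, even in the focusing case. Global flows without decay for the continuous cubic Schr\"odinger equation are the subject of \cite{KWXZ}. That a unitary symmetry makes a factorization problem solvable is familiar from the vanishing lemma of \cite{Zh}. We get a quantitative substitute for that lemma from the three circles theorem, and we reach unbounded data through a concavity property of the zeros of $\tau_n$.

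The plan of the paper is the following.
\begin{itemize}
\item Section 2 introduces a tridiagonal Lax operator, solves the hierarchy in formal series and computes the zero-curvature matrices.
\item Section 3 defines the tau functions and proves that the formal solution is meromorphic.
\item Section 4 identifies the block Toeplitz lattice inside this construction.
\item Section 5 proves global existence in the focusing case.
\item Section 6 contains the two examples showing optimality.
\end{itemize}

\section{A tridiagonal Lax operator and explicit zero-curvature equations.}

We work with sequences $\phi=(\phi_n)_{n\in\bZ}$, where $\phi_n$ is a column with components $U_n\in\bC^p$ and $V_n\in\bC^q$, and with block matrices acting on them. For such a matrix, $Y_-$ is the part strictly below the block diagonal and $Y_+:=Y-Y_-$. We write $\iota_n$ for the inclusion of the site $n$, $P_n$ for the projection on the sites $m<n$, and $P_n':=1-P_n$. We also put
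$$X_n:=\begin{pmatrix}0&x_n\\y_n&0\end{pmatrix},\quad E_1:=\begin{pmatrix}\Id&0\\0&0\end{pmatrix},\quad E_2:=\begin{pmatrix}0&0\\0&\Id\end{pmatrix},\quad\sigma:=E_1-E_2 .$$
For all $x_n,y_n$ the following two matrices are inverse to each other:
$$\Theta_n:=\begin{pmatrix}-x_n&\Id\\ \Id-y_nx_n&y_n\end{pmatrix},\qquad
\Theta_n^{-1}=\begin{pmatrix}-y_n&\Id\\ \Id-x_ny_n&x_n\end{pmatrix}.$$

\begin{defin}
The Lax operator $Q$ is the direct sum of the maps $\Theta_n$, where $\Theta_n$ sends the components $(V_{n-1},U_n)$ of $\phi$ to the components $(U_{n-1},V_n)$ of $Q\phi$.
\end{defin}
Both $Q$ and $Q^{-1}$ are block tridiagonal:
\begin{equation}\label{Q}
\begin{aligned}
Q_{n,n+1}&=E_1,& Q_{nn}&=X_nE_1-E_1X_{n+1},& Q_{n,n-1}&=E_2(\Id-X_n^2),\\
(Q^{-1})_{n,n+1}&=E_2,& (Q^{-1})_{nn}&=X_nE_2-E_2X_{n+1},& (Q^{-1})_{n,n-1}&=E_1(\Id-X_n^2).
\end{aligned}
\end{equation}
They anticommute with $\Sigma:=\diag((-1)^n\sigma)$. On each eigenspace of $\Sigma$ the operator $Q^2$ is a five-diagonal matrix of the type found in \cite{CMV}. Put
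$$z=w^2,\qquad D:=E_1+wE_2,\qquad \psi_n=w^nD\phi_n .$$
Then the components $(U_{n-1},V_n)$ of the equation $Q\phi=w\phi$, namely
\begin{equation}\label{pair}
wU_{n-1}=U_n-x_nV_{n-1},\qquad wV_n=y_nU_n+(\Id-y_nx_n)V_{n-1},
\end{equation}
are equivalent to $\psi_n=\cL_{n-1}\psi_{n-1}$.

\begin{defin}
The non-Abelian Ablowitz-Ladik hierarchy is the system
\begin{equation}\label{AL}
\partial_{t_k}X_n=-(Q^{2k})_{n,n-1},\qquad \partial_{s_k}X_n=(Q^{-2k})_{n,n-1},\qquad n\in\bZ,\ k\geq1.
\end{equation}
\end{defin}
Theorems \ref{ZC} and \ref{Toeplitz} will show that this is the hierarchy of \cite{C}. Each right-hand side is a polynomial in finitely many $X_m$, so the initial data determine all the Taylor coefficients of a solution. Fix $d\geq1$ and initial data $X_n^\circ$ with Lax operator $Q_\circ$, and set
$$\bt:=(t_1,\dots,t_d,s_1,\dots,s_d),\qquad f(z):=\sum_{k=1}^d(t_kz^k-s_kz^{-k}),\qquad A:=f(Q_\circ^2).$$
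Consider formal power series in $\bt$ whose coefficients are banded block matrices. In this ring there is a unique factorization
\begin{equation}\label{LU}
e^A=S^{-1}R,\qquad S_+=1,\quad R_-=0,
\end{equation}
found by solving $(Se^A)_-=0$ degree by degree.

\begin{prop}\label{formal}
For arbitrary initial data, $X_n(\bt):=X_n^\circ+S_{n,n-1}$ is the formal solution of (\ref{AL}). Its Lax operator is $Q=SQ_\circ S^{-1}=RQ_\circ R^{-1}$. The blocks $R_{nn}$ commute with $\sigma$, and
\begin{gather}
\Id-X_n^2=R_{nn}\big(\Id-(X_n^\circ)^2\big)R_{n-1,n-1}^{-1},\label{R}\\
\begin{aligned}
\partial_{t_k}S&=-(Q^{2k})_-S,&\quad\partial_{t_k}R&=(Q^{2k})_+R,\\
\partial_{s_k}S&=(Q^{-2k})_-S,&\quad\partial_{s_k}R&=-(Q^{-2k})_+R.
\end{aligned}\label{Sato}
\end{gather}
\end{prop}
\begin{proof}
Since $A$ commutes with $\Sigma$, so do $S$ and $R$ by uniqueness. Hence $R_{nn}$ commutes with $\sigma$ and $S_{n,n-1}$ anticommutes with it, so that $X_n(\bt)$ has the required shape. Since $e^A$ commutes with $Q_\circ$, the two expressions for $Q$ agree.

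The expression with $S$ shows that $Q^{\pm1}$ vanish above the first superdiagonal and have there the blocks $E_1$ and $E_2$. It also gives
$$Q_{nn}=(Q_\circ)_{nn}+S_{n,n-1}E_1-E_1S_{n+1,n}=X_nE_1-E_1X_{n+1},$$
and the same formula for $Q^{-1}$ with $E_2$. The expression with $R$ shows that $Q^{\pm1}$ vanish below the first subdiagonal, and that $Q_{n,n-1}=E_2C_n$ and $(Q^{-1})_{n,n-1}=E_1C_n$, where $C_n$ is the right-hand side of (\ref{R}). The block $(n,n)$ of $QQ^{-1}=1$ now reads
$$E_1(C_{n+1}+X_{n+1}^2)+E_2(C_n+X_n^2)=\Id.$$
Thus $C_n=\Id-X_n^2$, which proves (\ref{R}) and shows that $Q$ has the form (\ref{Q}).

Differentiating (\ref{LU}) gives $(\partial_{t_k}R)R^{-1}-(\partial_{t_k}S)S^{-1}=Q^{2k}$, and the same for $s_k$ with $-Q^{-2k}$. Taking triangular parts we get (\ref{Sato}). The block $(n,n-1)$ of the equations for $S$ is (\ref{AL}).
\end{proof}

The zero-curvature matrices are built from the diagonal blocks $g_n^{(j)}:=(Q^j)_{nn}$, $j\in\bZ$. These satisfy $\sigma g_n^{(j)}\sigma=(-1)^jg_n^{(j)}$. Define
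\begin{equation}\label{N}
\begin{aligned}
N_{t_k,n}&:=-w^{2k}E_2+\sum_{j=1}^{2k-1}w^{2k-j}g_n^{(j)}\sigma+g_n^{(2k)}E_1,\\
N_{s_k,n}&:=w^{-2k}E_1+\sum_{j=1}^{2k-1}w^{j-2k}g_n^{(-j)}\sigma-g_n^{(-2k)}E_2,
\end{aligned}
\end{equation}
and $\cM_{t_k/s_k,n}:=DN_{t_k/s_k,n}D^{-1}$. By parity the matrices $\cM$ are Laurent polynomials in $z$.

\begin{thm}[Explicit zero-curvature equations]\label{ZC}
Every solution of $Q\phi=w\phi$ satisfies
\begin{equation}\label{reduce}
-\big((Q^{2k})_-\phi\big)_n=N_{t_k,n}\phi_n,\qquad\big((Q^{-2k})_-\phi\big)_n=N_{s_k,n}\phi_n .
\end{equation}
The hierarchy (\ref{AL}) is equivalent to
\begin{equation}\label{zc}
\partial_{t_k/s_k}\cL_n=\cM_{t_k/s_k,n+1}\cL_n-\cL_n\cM_{t_k/s_k,n}.
\end{equation}
\end{thm}
\begin{proof}
The sequence $(Q-w)P_n\phi=[Q,P_n]\phi$ has only two nonzero components. They are $-U_n$ in position $U_{n-1}$ and, by (\ref{pair}), $wV_n-y_nU_n$ in position $V_n$. In other words
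$$(Q-w)P_n\phi=w\,\iota_nE_2\phi_n-Q\iota_nE_1\phi_n.$$
On the other hand $((Q^{\pm2k})_-\phi)_n=((Q^{\pm2k}-w^{\pm2k})P_n\phi)_n$. Inserting
$$Q^{2k}-w^{2k}=\sum_{j=0}^{2k-1}w^{2k-1-j}Q^j(Q-w),\qquad Q^{-2k}-w^{-2k}=-\sum_{j=1}^{2k}w^{j-1-2k}Q^{-j}(Q-w)$$
we obtain (\ref{reduce}).

Suppose first that all the matrices $\cL_m$ of the initial data are invertible. Then $Q_\circ\phi^\circ=w\phi^\circ$ has a solution with any prescribed value at the site $n$. The formal series $\phi=S\phi^\circ$ solves $Q\phi=w\phi$, and (\ref{Sato}), (\ref{reduce}) give $\partial\psi_m=\cM_m\psi_m$ for all $m$. Differentiate (\ref{spectral}) at $\bt=0$. We find that $\cM_{n+1}\cL_n-\cL_n\cM_n$ equals the right-hand side of (\ref{AL}) at the site $n+1$, multiplied on the right by $D^2$. This is a polynomial identity in finitely many $X_m$, so it holds for all data. Since $\cL_n=(\Id+X_{n+1})D^2$, the equivalence follows.
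\end{proof}

\begin{ex}[The first flows]
From (\ref{Q}) we have $g_n^{(\pm2)}=(g_n^{(\pm1)})^2$, and (\ref{N}) gives
$$\cM_{t_1,n}=\begin{pmatrix}-x_{n+1}y_n&x_{n+1}\\zy_n&-z\Id\end{pmatrix},\qquad
\cM_{s_1,n}=\begin{pmatrix}z^{-1}\Id&-z^{-1}x_n\\-y_{n+1}&y_{n+1}x_n\end{pmatrix},$$
as in \cite{C}. The equations are
\begin{align*}
\partial_{t_1}x_n&=x_{n+1}(\Id-y_nx_n),&\partial_{t_1}y_n&=-(\Id-y_nx_n)y_{n-1},\\
\partial_{s_1}x_n&=(\Id-x_ny_n)x_{n-1},&\partial_{s_1}y_n&=-y_{n+1}(\Id-x_ny_n).
\end{align*}
Equation (\ref{NLS}) is the case $p=q=1$, $y_n=-\bar x_n$, $t_1=s_1=ir$.
\end{ex}

\begin{rem}
In the scalar case the higher matrices $\cM$ can also be generated by recursion \cite{GHMT1} or from matrix resolvents \cite{CY}.
\end{rem}

\section{Tau functions and the Cauchy problem on the whole lattice.}

Fix $n$ and write $P=P_n$, $P'=P'_n$, $B:=PAP$. The minor $\det(Pe^AP)$ has no meaning in general, so we normalize it. Differentiating $e^{-vB}Pe^{vA}P$ in $v$ we get, on the range of $P$,
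\begin{equation}\label{K}
e^{-B}Pe^AP=1+K_n,\qquad K_n:=\int_0^1e^{-vB}\,PAP'\,e^{vA}P\,dv .
\end{equation}
The matrix $PAP'$ has finitely many nonzero blocks, and so has every Taylor coefficient of $K_n$.

\begin{defin}
The tau functions are the formal series $\tau_n:=\det(1+K_n)=\exp\tr\log(1+K_n)$.
\end{defin}

We shall often restrict to a line $r\mapsto r\bt$. In that case $\bt$ and $f$ are fixed, $A(r):=f(Q(r\bt)^2)$, and a dot denotes $d/dr$. Equations (\ref{Sato}) become $\dot S=-A(r)_-S$ and $\dot R=A(r)_+R$.

\begin{prop}
Let $\delta_n:=\det(\Id-X_n^2)$. For arbitrary data the following formal identities hold:
\begin{gather}
\tau_{n+1}=\tau_n\,e^{-\tr A_{nn}}\det R_{nn},\label{tau1}\\
\delta_n(\bt)=\delta_n(0)\,e^{\tr A_{nn}-\tr A_{n-1,n-1}}\,\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2},\label{tau2}\\
\frac{d^2}{dr^2}\log\tau_n(r\bt)=\tr\big(P_nA(r)P_n'A(r)P_n\big).\label{tau3}
\end{gather}
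\end{prop}
\begin{proof}
It is enough to work on lines. Then (\ref{tau1}) and (\ref{tau3}) make sense for any banded matrix $A$, with $e^{rA}=S^{-1}R$ and $A(r)=SAS^{-1}$. Each Taylor coefficient of either side involves only finitely many blocks of $A$. We may therefore assume that $A$ is a finite matrix. In that case
$$\tau_n=e^{-r\tr B}\det(Pe^{rA}P)=e^{-r\tr B}\prod_{m<n}\det R_{mm},$$
which gives (\ref{tau1}). It also gives $\frac d{dr}\log\tau_n=\tr(PA(r)P)-\tr B$. Now use $\dot A(r)=[A(r)_+,A(r)]$, together with $PA(r)_+P'=PA(r)P'$ and $P'A(r)_+P=0$, to get (\ref{tau3}). Finally (\ref{tau2}) follows from (\ref{R}) and (\ref{tau1}).
\end{proof}

A \emph{metric} is a sequence of positive definite matrices $H_n=\diag(a_n,b_n)$, with $a_n$ of size $p$ and $b_n$ of size $q$. It defines a Hilbert space $\mathcal H$ of sequences, with $\|\phi\|^2=\sum\phi_n^*H_n^{-1}\phi_n$; the star is always the ordinary conjugate transpose. We put $\theta_n:=\max(\|\Theta_n\|,\|\Theta_n^{-1}\|)$, the norms being those induced by $\mathcal H$.

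\begin{defin}
The data are $d$-admissible if, for some metric, $\theta_n\theta_{n+1}=o(|n|^{1/d})$ as $|n|\to\infty$.
\end{defin}

\begin{ex}
Let $\kappa_n:=1+\|x_n\|+\|y_n\|$, in the Euclidean operator norm. Take $H_n=\omega_n^2\Id$ with $\omega_n=\kappa_n\omega_{n-1}$. Each of the four entries of $\Theta_n^{\pm1}$ then has norm at most $\kappa_n$, so $\theta_n\leq2\kappa_n$. Hence the data are $d$-admissible if $\kappa_n\kappa_{n+1}=o(|n|^{1/d})$. Bounded data are $d$-admissible for every $d$.
\end{ex}

We use a standard fact on Fredholm determinants (see \cite{GK}, \cite{Si}). If $K$ is a holomorphic family of trace class operators, then $\det(1+K)$ and $\det(1+K)(1+K)^{-1}$ are holomorphic, the second after removal of singularities, and both are bounded by $\exp\|K\|_1$.

\begin{thm}[Solution of the Cauchy problem]\label{main}
For $d$-admissible initial data the series $\tau_n$ and $\tau_nX_n$ converge on all of $\bC^{2d}$. Hence the first $2d$ flows of (\ref{AL}) have a unique solution which is meromorphic on $\bC^{2d}$, holomorphic at $\bt=0$ and equal there to the data. It is
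\begin{equation}\label{solution}
X_n(\bt)=X_n^\circ-\big(\iota_n^{\mathrm T}e^AP_n\big)\,(1+K_n)^{-1}\,\big(e^{-P_nAP_n}\iota_{n-1}\big),
\end{equation}
and $X_n$ is holomorphic wherever $\tau_n\neq0$.

Moreover, suppose that a sequence of data and metrics converges site by site, and that the numbers $\theta_n\theta_{n+1}$ have a common majorant which is $o(|n|^{1/d})$. Then $\tau_n$ and $\tau_nX_n$ converge locally uniformly to those of the limit.
\end{thm}
\begin{proof}
The two outputs of $\Theta_m$ are inputs of $\Theta_{m-1}$ and $\Theta_{m+1}$. So the blocks of $Q_\circ^{\pm2}$ within distance $L$ of the site $n$ are $o(L^{1/d})$. Those of $A$ are then $o(L)$, uniformly for $\bt$ in a given compact set. Moreover $A_{ij}=0$ for $|i-j|>2d$.

It follows that there is a constant $C$ such that $A$, $B$ and their adjoints have norm at most $C+j/2$ on sequences supported in $|m-n|\leq2dj$, for all $j\geq1$. Let $\Pi$ be the projection on the sites $|m-n|\leq2d$. Then
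$$\|\Pi A^k\|,\ \|B^k\Pi\|\leq\prod_{j=1}^k(C+j/2),$$
and these bounds are summable after division by $k!$. So for $0\leq v\leq1$ the exponential series for $\Pi e^{vA}$ and $e^{-vB}P\Pi$ converge in operator norm, uniformly in $v$ and locally uniformly in $\bt$. This holds even if $A$ is unbounded.

Since $PAP'=\Pi PAP'\Pi$ has finite rank, the integral in (\ref{K}) is an entire function of $\bt$ with values in the trace class. Therefore $\tau_n$ and $\tau_n(1+K_n)^{-1}$ are entire.

The row $n$ of $Se^A=R$, restricted to the columns $m<n$, reads
$$\iota_n^{\mathrm T}SP\cdot Pe^AP+\iota_n^{\mathrm T}e^AP=0.$$
Together with (\ref{K}) this proves (\ref{solution}) as an identity of formal series. The two outer factors in (\ref{solution}) are entire, hence so is $\tau_nX_n$. Equations (\ref{AL}) hold for the Taylor series at $0$, and therefore for the meromorphic functions. Uniqueness follows from that of the formal solution.

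For a convergent sequence of data the bounds above are uniform. Each Taylor coefficient of $\tau_n$ or $\tau_nX_n$ is a polynomial in finitely many $X_m^\circ$, so it converges. Cauchy's estimates give locally uniform convergence.
\end{proof}

\begin{rem}
In particular the solutions on $\bZ$ with bounded data which blow up in \cite{HKMMP} continue past the blow-up time, site by site, as meromorphic functions.
\end{rem}

\section{The block Toeplitz lattice as a special case.}

In this section $p=q$. Let $\gamma(z)=\sum_{k\in\bZ}\gamma^{(k)}z^k$ be a formal series of $p\times p$ matrices, and let $T_n(\gamma):=(\gamma^{(j-i)})_{0\leq i,j<n}$. For a matrix Laurent polynomial $F$, let $\langle F\rangle$ be the constant term of $F\gamma$. The symbol is \emph{quasi-definite} if all the $T_n(\gamma)$ are invertible. In that case there are unique matrix polynomials $F_n,\tilde F_n$ of degree at most $n$, with $F_n=z^n\Id+\dots$ and $\tilde F_n(0)=\Id$, such that
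\begin{equation}\label{orth}
\langle z^{-j}F_n\rangle=0\quad(0\leq j<n),\qquad\langle z^{-j}\tilde F_n\rangle=0\quad(0<j\leq n).
\end{equation}
The reflection coefficients are $x_n:=F_n(0)$ and the coefficient $y_n$ of $z^n$ in $\tilde F_n$. In the notation of \cite{C} these objects are $P_n^{(1)l},\tilde P_n^{(2)r},x_n^l,y_n^r$. It is proved in Section 5 of that paper that the columns $\psi_n$ with entries $F_n,\tilde F_n$ satisfy (\ref{spectral}) for $n\geq0$.

The first part of the next theorem is a Favard-type statement, and its proof is the usual one.

\begin{thm}\label{Toeplitz}
A sequence $(x_n,y_n)_{n\geq0}$ consists of the reflection coefficients of a quasi-definite symbol $\gamma$ if and only if $x_0=y_0=\Id$ and $\det(\Id-x_ny_n)\neq0$ for $n\geq1$.

Extend such a sequence arbitrarily to $n<0$ and take it as initial datum. Then for $n\geq0$ the solution $X_n(\bt)$ consists of the reflection coefficients of $e^f\gamma$, and
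\begin{equation}\label{minor}
\tau_n=\exp\Big(-\sum_{m=0}^{n-1}\tr A_{mm}\Big)\left(\frac{\det T_n(e^f\gamma)}{\det T_n(\gamma)}\right)^2,
\end{equation}
both statements being identities of formal series in $\bt$.
\end{thm}
\begin{proof}
Given a sequence with $x_0=y_0=\Id$, define $F_n,\tilde F_n$ by (\ref{spectral}) and $F_0=\tilde F_0=\Id$. Put $\gamma^{(0)}=\Id$, and for $n\geq1$ determine $\gamma^{(-n)},\gamma^{(n)}$ recursively from $\langle F_n\rangle=\langle z^{-n}\tilde F_n\rangle=0$. The conditions (\ref{orth}) with $0<j<n$ follow by induction, because $F_n$ and $\tilde F_n$ are left linear combinations of $zF_{n-1}$ and $\tilde F_{n-1}$.

Whenever (\ref{spectral}) and (\ref{orth}) hold, put $h_n:=\langle z^{-n}F_n\rangle$. The relation $F_n=z(\Id-x_ny_n)F_{n-1}+x_n\tilde F_n$ gives $h_n=(\Id-x_ny_n)h_{n-1}$. Since $\det T_{n+1}=\prod_{m=0}^n\det h_m$, the first assertion follows in both directions.

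For the second one, $(X_0^\circ)^2=\Id$ and (\ref{Q}) give $P_0'Q_\circ^{\pm1}P_0=0$. The same vanishing holds for $A$ and $e^{vA}$, and then for $S$ by (\ref{LU}). In particular $X_0$ is constant and $\tau_0=1$. Denote by a hat the corner of a matrix with both indices $\geq0$. Then $\hat Se^{\hat A}=\hat R$. The sequence $\phi=(\phi_n)_{n\geq0}$ with components
$$U_n=w^{-n}F_n(w^2),\qquad V_n=w^{-n-1}\tilde F_n(w^2)$$
satisfies $\hat Q_\circ\phi=w\phi$, and so $e^{\hat A}\phi=e^{f(w^2)}\phi$.

Let $\chi_n(w)$ be the column with entries $w^n\Id$ and $w^{-n-1}\Id$. Then $\phi=S^\circ\chi$, where $S^\circ$ is block lower unitriangular and $S^\circ_{n,n-1}=X_n^\circ$. Let $M(\bt)$ be the constant term in $w$ of
$$\chi(w)\,e^{f(w^2)}\gamma(w^2)\,\chi(w^{-1})^{\mathrm T}.$$
Sorting the powers $w^{-n},\dots,w^{n-1}$ by parity shows that the leading minor of $M(\bt)$ with $n$ block rows is $(\det T_n(e^f\gamma))^2$.

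Conditions (\ref{orth}) say exactly that $R^\circ:=S^\circ M(0)$ is block upper triangular. Moreover $S^\circ M(\bt)=e^{\hat A}R^\circ$, so that
$$\hat SS^\circ M(\bt)=\hat RR^\circ .$$
By uniqueness of the triangular factorization, $\hat SS^\circ$ is the coefficient matrix of the polynomials of $e^f\gamma$. Its block $(n,n-1)$ is $S_{n,n-1}+X_n^\circ=X_n(\bt)$. Taking leading minors and using (\ref{tau1}) we obtain (\ref{minor}).
\end{proof}

\begin{rem}
Theorems \ref{ZC} and \ref{Toeplitz} give the left zero-curvature equations of \cite{C}. The right ones follow by applying them to $\gamma^{\mathrm T}$ and transposing. In \cite{C} the matrices $\cM$ of the higher flows are allowed to depend on all four families $x^l,y^l,x^r,y^r$. Formula (\ref{N}) shows that the left ones are polynomials in $x^l,y^r$ alone.
\end{rem}

\section{The focusing reduction; global existence.}

\begin{defin}
The data are focusing if there is a metric such that, for all $n\in\bZ$,
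\begin{equation}\label{foc}
y_n=-b_nx_n^*a_n^{-1},\qquad H_n=(\Id-X_n^2)H_{n-1}.
\end{equation}
In that case we put $\alpha_n:=a_n^{-1/2}x_nb_n^{1/2}$ and $\rho_n:=(1+\|\alpha_n\|^2)^{1/2}$.
\end{defin}
This is the reduction $y^r=-(x^r)^*$ of \cite{C}, with positive definite $a_n,b_n$ in the role of $h_n^l,h_n^r$. Scalar data with $y_n=-\bar x_n$ are focusing, with $a_n=b_n$ and $\rho_n^2=1+|x_n|^2$.

Put $J:=\diag((-1)^nH_n)$. Then (\ref{foc}) is equivalent to
\begin{equation}\label{J}
QJQ^*=-J.
\end{equation}
Indeed (\ref{J}) means that $\Theta_n\diag(-b_{n-1},a_n)=\diag(a_{n-1},-b_n)(\Theta_n^{-1})^*$. Three entries of this equation are (\ref{foc}). The fourth is $x_nb_{n-1}=-a_{n-1}y_n^*$, which follows from them after multiplication on the left by the invertible matrix $\Id-x_ny_n$.

Thus $X_n$ is skew-adjoint both for the norm of the site $n$ and for that of the site $n-1$. In both, its norm is its spectral radius $\|\alpha_n\|$. Also
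$$H_n^{1/2}H_{n-1}^{-1}H_n^{1/2}=\diag(\Id+\alpha_n\alpha_n^*,\Id+\alpha_n^*\alpha_n).$$
It follows that each entry of $\Theta_n^{\pm1}$ has norm at most $\rho_n$, and that
\begin{equation}\label{rho}
\theta_n\leq2\rho_n,\qquad\delta_n\geq\rho_n^4\geq1,\qquad\rho_n^2=\min\{c:\ H_n\leq cH_{n-1}\}.
\end{equation}

In the rest of this section we fix $\bt$ with $s_k=-\bar t_k$, so that $f$ is real on the unit circle. We study the solution on the line $r\bt$, $r\in\bR$.

\begin{prop}\label{invariance}
Let the initial data be focusing, and suppose that all the $X_n$ are real-analytic on an interval containing $r=0$. Then the solution is focusing on that interval, for the metric defined by $\dot H_n=A(r)_{nn}H_n$.
\end{prop}
\begin{proof}
We first argue with formal series in $r$. By (\ref{Sato}) we have $H_n(r)=R_{nn}H_n(0)$. From (\ref{J}) and $s_k=-\bar t_k$ we get $AJ=JA^*$, where $J=J(0)$. So $e^{rA}J=S^{-1}RJ$ is Hermitian.

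The block diagonal part of $RJ$ is $J(r)$. A factorization into lower unitriangular, diagonal and upper unitriangular factors is unique. Hence $J(r)$ is Hermitian and $RJS^*=J(r)$. Consequently
$$QJ(r)Q^*=(RQ_\circ R^{-1})(RJS^*)(SQ_\circ S^{-1})^*=RQ_\circ JQ_\circ^*S^*=-J(r).$$
Each block of the identities $J(r)^*=J(r)$ and $QJ(r)Q^*=-J(r)$ involves finitely many analytic functions, so these identities hold on the whole interval. Finally $H_n(r)$ solves a linear equation, so it stays invertible and therefore positive definite.
\end{proof}

\begin{thm}[Bounded focusing data]\label{bounded}
Let the initial data be focusing with $\rho:=\sup_n\rho_n<\infty$. Then $\tau_n(r\bt)\neq0$ for all $n\in\bZ$ and $r\in\bR$, the solution is focusing for all real $r$, and
$$\rho_n(r)\leq36\,e^{3\Lambda|r|}\rho_n(0),\qquad \Lambda:=2\sum_{k=1}^d|t_k|(6\rho)^{4k}.$$
\end{thm}
\begin{proof}
Let $\mathcal W$ be the Banach algebra of block matrices with $\sum_j\sup_n\|Y_{n,n+j}\|<\infty$, the norms being those of the initial metric. It contains $Q_\circ^{\pm1}$, it acts boundedly on $\mathcal H$, and the maps $Y\mapsto Y_\pm$ are bounded on it. The equation
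$$\dot S=-(SAS^{-1})_-S,\qquad S(0)=1,$$
has a real-analytic solution in the group of invertible elements of $\mathcal W$, on a maximal interval $\mathcal I$. Put $R:=Se^{rA}$. The Taylor series of $S$ and $R$ are those of (\ref{LU}). So Propositions \ref{formal} and \ref{invariance} apply on $\mathcal I$, with $H_n(r)=R_{nn}H_n(0)$.

Fix $n$ and $r\in\mathcal I$. Write $H=H_n$, $g^{(j)}=g_n^{(j)}$, $f=f(w^2)$ and $N:=\sum_k(t_kN_{t_k,n}+s_kN_{s_k,n})$. Let $\Omega$ solve $\dot\Omega=N\Omega$ with $\Omega(0)=\Id$, and put
$$Z(w):=e^{rf/2}H(r)^{-1/2}\,\Omega(r,w)\,H(0)^{1/2}.$$
This matrix is holomorphic and invertible for $w\neq0$. We study it on the unit circle and near infinity, and then compare.

\emph{Step 1: $Z$ is unitary for $|w|=1$.} Write $Y^\dagger:=HY^*H^{-1}$. From (\ref{J}) we get $(g^{(j)})^\dagger=(-1)^jg^{(-j)}=\sigma g^{(-j)}\sigma$. For $|w|=1$, formula (\ref{N}) then gives
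$$N_{t_k,n}^\dagger=N_{s_k,n}-w^{-2k}+g^{(-2k)},\qquad N_{s_k,n}^\dagger=N_{t_k,n}+w^{2k}-g^{(2k)}.$$
Hence $N+N^\dagger=A(r)_{nn}-f$, that is, $\dot H=NH+HN^*+fH$. So $H(r)=e^{rf}\Omega H(0)\Omega^*$, which is the claim.

\emph{Step 2: behaviour at infinity.} Put $\lambda:=6\rho$. By (\ref{rho}) we have $\|Q_\circ\|\leq\lambda/3$. So $\Gamma:=(1-Q_\circ/w)^{-1}$ is holomorphic for $\lambda\leq|w|\leq\infty$, and $\|\Gamma-1\|\leq1/2$ there. Define
$$\phi^-:=S\Gamma\iota_nE_1,\qquad\phi^+:=R\Gamma\iota_nE_2 .$$
Then $(1-Q/w)\phi^-=S\iota_nE_1$ and $(1-Q/w)\phi^+=R\iota_nE_2$. By triangularity, the components $(U_{m-1},V_m)$ of $S\iota_nE_1$ vanish for $m\leq n$. Those of $R\iota_nE_2$ vanish for $m>n$, because $R_{nn}$ commutes with $\sigma$.

All the matrices $\cL_m$ are invertible, since $\delta_m\geq1$. Therefore $\phi^-$ agrees on the sites $\leq n$ with a solution of $Q\phi=w\phi$ on $\bZ$, and $\phi^+$ agrees on the sites $\geq n$ with another one. From (\ref{Sato}) and (\ref{reduce}) we obtain
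$$\dot\phi^-_n=-(A(r)_-\phi^-)_n=N\phi_n^-,\qquad\dot\phi_n^+=(A(r)_+\phi^+)_n=(f+N)\phi_n^+ .$$
Solving these equations and adding the results gives
$$e^{rf/2}\,\Omega\,\Gamma_{nn}\,e^{-rf\sigma/2}=(S\Gamma)_{nn}E_1+(R\Gamma)_{nn}E_2 .$$
The right-hand side is holomorphic at $w=\infty$, with value $E_1+R_{nn}E_2$. Put
$$W:=H(0)^{-1/2}\Gamma_{nn}H(0)^{1/2},\qquad G(w):=Z(w)W(w)e^{-rf\sigma/2}.$$
In the Euclidean norm, $\|W\|\leq3/2$ and $\|W^{-1}\|\leq2$. Both $G$ and $G^{-1}$ are holomorphic for $\lambda\leq|w|\leq\infty$, and
\begin{equation}\label{infinity}
G(\infty)=\diag\big(a_n(r)^{-1/2}a_n(0)^{1/2},\ b_n(r)^{1/2}b_n(0)^{-1/2}\big).
\end{equation}

\emph{Step 3: three circles.} Let $\mu(v):=\max_{|w|=v}\|Z(w)\|$. On the circles $|w|=\lambda$ and $|w|=\lambda^2$ we have $|f|\leq\Lambda$. The maximum principle for $G$ in $|w|\geq\lambda$ therefore gives
$$\mu(\lambda^2)\leq3e^{\Lambda|r|}\mu(\lambda).$$
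Hadamard's three circles theorem for $Z$, together with Step 1, gives
$$\mu(\lambda)^2\leq\mu(1)\mu(\lambda^2)=\mu(\lambda^2).$$
Hence $\mu(\lambda)\leq3e^{\Lambda|r|}$. The same argument applies to $Z^{-1}$ and $G^{-1}$. By the maximum principle again, $\|G(\infty)^{\pm1}\|\leq6e^{3\Lambda|r|/2}$. In view of (\ref{infinity}) this means that
$$c^{-1}H_n(0)\leq H_n(r)\leq cH_n(0),\qquad c:=36e^{3\Lambda|r|},$$
for every $n$. The last formula in (\ref{rho}) now gives $\rho_n(r)\leq c\rho_n(0)$.

\emph{Step 4: continuation.} These two estimates bound $Q^{\pm1}$, and hence $A(r)$, in $\mathcal W$ on bounded subsets of $\mathcal I$. By Gronwall's lemma $S$, $S^{-1}$ and their derivatives are bounded there too. So $\mathcal I=\bR$. The right-hand side of (\ref{tau3}) is then analytic on $\bR$. A real zero of $\tau_n(r\bt)$ would give the left-hand side a double pole, so there is none.
\end{proof}

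\begin{corol}\label{GWP}
Equation (\ref{NLS}) is globally well posed in $\ell^\infty(\bZ)$, and so is every flow of the scalar focusing hierarchy. The solution satisfies
$$\|x(r)\|_\infty\leq36\,e^{C|r|}\big(1+\|x(0)\|_\infty^2\big)^{1/2},$$
where $C$ depends only on the flow and on $\|x(0)\|_\infty$.
\end{corol}
\begin{proof}
The vector field is Lipschitz on bounded subsets of $\ell^\infty(\bZ)$. This gives uniqueness and continuous dependence for locally bounded solutions. Theorem \ref{bounded} provides a global one.
\end{proof}

For unbounded data the resolvent of Step 2 need not exist. The tau functions allow us to do without it.

\begin{thm}[Growing focusing data]\label{unbounded}
Let the initial data be focusing with $\rho_n\rho_{n+1}=o(|n|^{1/d})$. Then $\tau_n(r\bt)\neq0$ for all $n\in\bZ$ and $r\in\bR$. Hence there is a unique real-analytic solution on $\bR$. It is given by (\ref{solution}) and it is focusing for all $r$.
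\end{thm}
\begin{proof}
The data are $d$-admissible by (\ref{rho}). Replace $X_m^\circ$ by $0$ for $|m|>L$, and continue the metric as a constant on each side of $-L-1\leq m\leq L$. The truncated data are focusing and bounded, and their numbers $\rho_m$ do not exceed the original ones. By Theorem \ref{bounded} and (\ref{rho}), their solutions satisfy, for real $r$,
\begin{equation}\label{ineq}
\delta_n(r)\geq1,\qquad\big|\tr\big(P_nA(r)P_n'A(r)P_n\big)\big|\leq C\max_{|m-n|\leq4d+1}\delta_m(r)^d .
\end{equation}
For the second inequality, note that the trace is a finite sum of traces of products of at most $4d$ entries of the matrices $\Theta_m^{\pm1}$, and estimate these in the metric at time $r$. The constant depends only on $p,q,d$ and $\bt$.

Let $L\to\infty$. By the last part of Theorem \ref{main}, for each $n$ the inequalities (\ref{ineq}) hold for our meromorphic solution at all real $r$ outside a discrete set.

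Fix $r_0\in\bR$, and let $k_n\geq0$ be the order of vanishing of $\tau_n(r\bt)$ at $r_0$. It is finite because $\tau_n(0)=1$. Since $\delta_n\geq1$ at nearby real points, (\ref{tau2}) gives
$$k_{n+1}+k_{n-1}-2k_n\leq0\qquad\text{for all }n\in\bZ.$$
A nonnegative concave sequence on $\bZ$ is constant. By (\ref{tau2}) again, every $\delta_n$ is then regular at $r_0$. So (\ref{tau3}) and (\ref{ineq}) show that the second derivative of $\log\tau_n(r\bt)$ has no pole at $r_0$, that is, $k_n=0$. The remaining assertions follow from Theorem \ref{main} and Proposition \ref{invariance}.
\end{proof}

\begin{rem}
The defocusing case, with $y_n=b_nx_n^*a_n^{-1}$ in (\ref{foc}), is much simpler. There $Q_\circ$ is unitary on $\mathcal H$ and $A$ is bounded and self-adjoint. Hence $P_ne^{rA}P_n$ is positive and invertible on the range of $P_n$, and $\tau_n(r\bt)\neq0$ by (\ref{K}).
\end{rem}

\section{Self-similar solutions and optimality.}

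The substitution $x_n=(-i)^nu_n$, with $u_n$ real, turns (\ref{NLS}) into
\begin{equation}\label{mKdV}
\dot u_n=(1+u_n^2)(u_{n+1}-u_{n-1}).
\end{equation}
For $\nu\in\bR$ put
$$\cE_n:=r(1+u_n^2)(u_{n+1}+u_{n-1})+(n+\nu)u_n.$$
The equation $\cE_n=0$ is the discrete Painlev\'e II equation of \cite{PS}, with the focusing sign. Its compatibility with (\ref{mKdV}) is well known, and the quantity $\zeta_n$ below is a form of McMillan's invariant \cite{McM}. We include the short computations.

\begin{prop}\label{PII}
Every solution of (\ref{mKdV}) satisfies
\begin{equation}\label{linear}
\dot\cE_n=(1+u_n^2)(\cE_{n+1}-\cE_{n-1}).
\end{equation}
Suppose that all the $\cE_n$ vanish at some time $r>0$. Put $c_n:=(n+\nu)/(2r)$, and let $\zeta_n$ be the length of the vector $(u_n,\,u_{n+1},\,u_nu_{n+1}+c_n)\in\bR^3$. Then $|\zeta_n-\zeta_{n-1}|\leq1/(2r)$.
\end{prop}
\begin{proof}
From (\ref{mKdV}) we have
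$$r\dot u_{n\pm1}=\pm\big(\cE_{n\pm1}-(n+\nu\pm1)u_{n\pm1}-2r(1+u_{n\pm1}^2)u_n\big).$$
Using this to differentiate $\cE_n/(1+u_n^2)=r(u_{n+1}+u_{n-1})+(n+\nu)u_n/(1+u_n^2)$, we get
$$\frac d{dr}\,\frac{\cE_n}{1+u_n^2}=\cE_{n+1}-\cE_{n-1}-2u_n(u_{n+1}-u_{n-1})\frac{\cE_n}{1+u_n^2},$$
which is (\ref{linear}). Next,
$$\zeta_n^2-\big(u_{n-1}^2+u_n^2+(u_{n-1}u_n+c_n)^2\big)=(u_{n+1}-u_{n-1})\cE_n/r=0 .$$
So $\zeta_n$ and $\zeta_{n-1}$ are the lengths of two vectors which differ by $(0,0,c_n-c_{n-1})$.
\end{proof}

\begin{thm}[The growth condition is optimal for $d=1$]\label{sharp1}
There are scalar focusing data with $\rho_n\rho_{n+1}=O(|n|)$ for which (\ref{NLS}) has no real-analytic solution on $\bR$. For these data the series $\tau_n$ and $\tau_nX_n$ are not all entire.
\end{thm}
\begin{proof}
The equation is autonomous, so we may prescribe the data at $r=1$. Take $\nu=1/2$, $u_0=1$, $u_1=0$, and determine all the other $u_n$ from $\cE_n(1)=0$. Proposition \ref{PII} gives $\zeta_n=O(|n|)$. Hence
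$$\rho_n^2\rho_{n+1}^2=1+u_n^2+u_{n+1}^2+u_n^2u_{n+1}^2=O(n^2).$$
Suppose that there is a real-analytic solution on $\bR$. By (\ref{linear}) all derivatives of all the $\cE_n$ vanish at $r=1$, so $\cE_n\equiv0$. At $r=0$ this says that $(n+1/2)u_n(0)=0$ for all $n$. Then all derivatives of all the $u_n$ vanish at $0$, and $u\equiv0$. This contradicts $u_0(1)=1$.

If the series $\tau_n$ and $\tau_nX_n$ were entire, the $u_n$ would be meromorphic and real on $\bR$, with $\delta_n=(1+u_n^2)^2\geq1$. The concavity argument in the proof of Theorem \ref{unbounded} would show that $\delta_n$ has no real poles. The same would then hold for $u_n$, which we have just excluded.
\end{proof}

\begin{thm}[Exponential growth occurs]\label{sharp2}
There is a solution of (\ref{NLS}) with $\|x(0)\|_\infty\leq11$ and $\|x(r)\|_\infty\geq e^r$ for all $r\geq1$.
\end{thm}
\begin{proof}
Fix $T\geq1$. Let $v$ be the solution of (\ref{mKdV}) with $v_0(0)=e^T$ and $v_n(0)=0$ for $n\neq0$. The main point is to prove that
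\begin{equation}\label{eleven}
\|v(T)\|_\infty\leq11.
\end{equation}
By uniqueness $v_{-n}=(-1)^nv_n$, so we consider only $n\geq0$. Let $\beta$ be a bound for all the $1+v_n^2$ on $[0,T]$. Regarding (\ref{mKdV}) as a linear equation and iterating it, we get
\begin{equation}\label{rough}
|v_n(r)|\leq e^{T+2\beta T}(2\beta r)^n/n!,\qquad0\leq r\leq T .
\end{equation}
Take $\nu=0$. Then $\cE$ is a bounded solution of (\ref{linear}) with zero initial value, so it vanishes.

\emph{The sites $n\leq10T$.} We have $\frac d{dr}\log(1+v_n^2)=2(v_nv_{n+1}-v_{n-1}v_n)$. With (\ref{rough}) this gives
$$\sum_{n\in\bZ}\log(1+v_n(T)^2)=\log(1+e^{2T})\leq3T.$$
So there is an integer $0\leq j<T$ with $(1+v_{2j}^2)(1+v_{2j+1}^2)\leq e^3$ at time $T$. Then $\zeta_{2j}\leq(e^3-1)^{1/2}+1<6$. For $0\leq n\leq10T$, Proposition \ref{PII} gives
$$|v_n(T)|\leq\zeta_n\leq6+|n-2j|/(2T)\leq11.$$

\emph{The sites $n\geq10T$.} Write $v_n=e^T(-r)^n\eta_n/n!$. By (\ref{mKdV}) we have $\eta_n(0)=1$, and by (\ref{rough}) we have $|\eta_n|\leq e^{2\beta T}(2\beta)^n$. Since $\cE_n=0$, equation (\ref{mKdV}) becomes $\dot v_n=2(1+v_n^2)v_{n+1}+nv_n/r$, that is,
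$$\dot\eta_n=-\frac{2r(1+v_n^2)}{n+1}\,\eta_{n+1}.$$
Suppose that $|v_n|\leq1$ on $[0,r_1]\subset[0,T]$ for all $n\geq10T$. For such $n$, integrate the last equation $k$ times. The remainder is at most $(2r^2)^k(k!)^{-2}e^{2\beta T}(2\beta)^{n+k}$, which tends to $0$ as $k\to\infty$. So on $[0,r_1]$
$$|\eta_n|\leq\sum_{k\geq0}\frac{(2r^2)^k}{k!\,(n+1)^k}\leq e^{T/5},\qquad|v_n|\leq e^{6T/5}\Big(\frac{eT}n\Big)^n\leq e^{6T/5}\Big(\frac e{10}\Big)^{10T}<\frac12 .$$
Since $v$ is continuous with values in $\ell^\infty$, we can take $r_1=T$. This proves (\ref{eleven}).

\emph{A single datum.} The sequence $u_n^T(r):=(-1)^nv_n(T-r)$ solves (\ref{mKdV}), with $\|u^T(0)\|_\infty\leq11$ and $u_0^T(T)=e^T$. Let $u(0)$ be a concatenation of all the finite words $(u_n^T(0))_{|n|\leq L}$, where $T\geq1$ is rational and $L$ is a positive integer. Then $\|u(0)\|_\infty\leq11$.

For each rational $T\geq1$, suitable translates of $u(0)$ converge site by site to $u^T(0)$. So do their metrics, normalized by $H_0=\Id$. By the last part of Theorem \ref{main}, and because $\tau_0$ has no real zeros, the corresponding solutions at the site $0$ and time $T$ converge to $e^T$. Hence $\|u(T)\|_\infty\geq e^T$. By continuity this holds for all real $T\geq1$.
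\end{proof}

\begin{rem}
We do not know whether the exponent $1/d$ is optimal for $d\geq2$. Nor do we know whether, for unbounded data, the solution of Theorem \ref{unbounded} is unique among all classical solutions, as happens for the Toda lattice \cite{Z}.
\end{rem}

\end{document}
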